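\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\Ob}{\overline{{\cal O}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\begin{document}

\title{Local Statistics of Weak Ergodicity Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a continuous time random walk on $L$ states, with waiting time exponent $0<\alpha<1$, the time average $\Ob$ of an observable converges in distribution to the Rebenshtok--Barkai density $f_\alpha$. We find the necessary and sufficient condition for the much stronger local law
$\mbox{Prob}\{x<\Ob\le x+h/t\}\sim (h/t)f_\alpha(x)$,
where $h$ is fixed and $t$ is the measurement time. When it holds and the tails are asymptotic to pure power laws, the relative error vanishes uniformly on the whole support, apart from windows on the scale $1/t$ around the divergences of $f_\alpha$. For $\alpha>1/2$ all non-lattice waiting times obey the local law. For $\alpha\le 1/2$ the answer depends on the observable. If it takes two values, the condition is that of the strong renewal theorem. If it takes three or more, a strictly stronger condition is required. We also determine when the probability density of $\Ob$ itself converges.
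\end{abstract}
\maketitle

\section{Introduction}

A particle whose mean trapping time is infinite may visit all of its states many times, and still its time averages do not settle on ensemble averages. This is weak ergodicity breaking \cite{WEB,Bel}. Consider a continuous time random walk (CTRW) on states $i=1,\dots,L$, and an observable equal to $\cO_i$ in state $i$. Rebenshtok and Barkai \cite{RB} found that in the long time limit the time average $\Ob$ has the probability density function (PDF)
\begin{equation}
f_\alpha(x)=-\frac1\pi\lim_{\epsilon\to0^+}\mbox{Im}\,
\frac{\sum_j p^{\rm eq}_j(x-\cO_j+i\epsilon)^{\alpha-1}}{\sum_j p^{\rm eq}_j(x-\cO_j+i\epsilon)^{\alpha}},
\label{RB}
\end{equation}
where $p^{\rm eq}_j$ are the equilibrium populations and $\alpha$ is the exponent of the waiting times.

In what sense is Eq. (\ref{RB}) the PDF of a measured time average? It is derived from the small argument behavior of a double Laplace transform. This gives convergence in distribution, that is, the probability of a bin of fixed width. The integral $t\Ob$ is then resolved only to within a fixed fraction of the measurement time $t$. The limit says nothing about narrower bins, about the height of the PDF at finite $t$, or about how closely a histogram follows the divergences of $f_\alpha$ at $x=\cO_i$.

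Convergence in distribution is by now well understood. The two state case is due to Lamperti \cite{Lamp}, see also \cite{GL}, and its multi-state form is related to the multidimensional arcsine law \cite{BPY}. Later work gave limit theorems and their converses for diffusions, Markov chains and intermittent maps \cite{Yano,SY}, functional limits \cite{Sera}, and extensions to renewal processes coupled to Markov chains \cite{DGB} and to time changed regenerative processes \cite{Yamato}. Rare fluctuations of the two state process were studied with Laplace methods in \cite{Wang}. To our knowledge no local limit theorem for Eq. (\ref{RB}) has been proved.

Here we resolve $t\Ob$ on the microscopic scale, and determine exactly when Eq. (\ref{RB}) survives. The closest earlier result concerns a different quantity, the probability that a single renewal process has an event in a short interval. Its local asymptotics, the strong renewal theorem, was studied in \cite{GarL,Eri,Doney}, and Caravenna and Doney \cite{CD} found the necessary and sufficient condition for it. Both integrals that enter our criterion appear in their work. We also borrow from this literature the separate treatment of paths with few jumps, the bound on paths without a long sojourn, and the idea of a downward induction on the power of the number of jumps. For two states our criterion is theirs. With more states it is not, and we shall meet a walk whose occupation fractions obey the local law while its time averaged position does not.

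The paper has the following plan. Sec. \ref{SecMain} defines the model and states the results. Consequences and examples are given in Sec. \ref{SecEx}. The results are proved in Sec. \ref{SecProof}, starting from the CTRW.

\section{Local Distribution of Time Averaged Observables}
\label{SecMain}

The walker jumps from $i$ to $j$ with probability $w_{ji}$. The matrix $w$ is irreducible, and the visitation fractions $v_i>0$ solve $w\cdot v=v$ with $\sum_i v_i=1$. The initial state is arbitrary. Given the sequence of states, the sojourn times are independent, and those in state $i$ have law $F_i$ on $(0,\infty)$. We assume
\begin{equation}
\Psi_i(\tau)\equiv F_i\big((\tau,\infty)\big)\sim\frac{c_i}{\Gamma(1-\alpha)A(\tau)},\qquad \tau\to\infty,
\label{tail}
\end{equation}
where $c_i>0$, $0<\alpha<1$, and $A(\tau)$ is $\tau^\alpha$ times a slowly varying function. Without loss of generality $A=1$ on $[0,1]$, and $A$ is continuous and strictly increasing on $[1,\infty)$. The populations are $p^{\rm eq}_i=v_ic_i/\sum_jv_jc_j$.

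The time average is $\Ob=\sum_i\cO_it_i/t$, where $t_i$ is the occupation time of state $i$. We call the distinct values among the $\cO_i$ {\em levels}, and assume that there are at least two. A level is {\em interior} if it is neither the smallest nor the largest.

Let $\ell_\lambda$ be the one sided L\'evy PDF with Laplace transform $\exp(-\lambda s^\alpha)$. Eq. (\ref{RB}) is the PDF of $\sum_i\cO_i\xi_i/\sum_i\xi_i$, where the $\xi_i$ are independent with PDFs $\ell_{\lambda v_ic_i}$ and $\lambda>0$ is arbitrary \cite{RB,JLP}. Away from the levels it reads
\begin{equation}
f_\alpha(x)=\frac{\sin\pi\alpha}{\pi}\,
\frac{I^+_{\alpha-1}I^-_\alpha+I^-_{\alpha-1}I^+_\alpha}{(I^+_\alpha)^2+(I^-_\alpha)^2+2I^+_\alpha I^-_\alpha\cos\pi\alpha},
\qquad
I^\pm_\beta=\sum_{i:\ \pm(\cO_i-x)>0}p^{\rm eq}_i|\cO_i-x|^\beta .
\label{RB2}
\end{equation}

For $h>0$ put $\delta_h(u)=h^{-1}\one\{0<u\le h\}$, and let $\delta_0$ be Dirac's delta function. Our object of study is
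\begin{equation}
f_{t,h}(x)=t\,\big\langle\delta_h(t\Ob-tx)\big\rangle .
\end{equation}
For $h>0$ this is the histogram of $\Ob$ with bins of width $h/t$. For $h=0$ and waiting times with PDFs, it is the PDF of $\Ob$ at time $t$, leaving aside the atoms at the levels. Statements about PDFs are understood almost everywhere, and their suprema are essential suprema.

The criterion measures how strongly $F_i$ clusters near a long waiting time $y$. Write $B_j(r)=A(r)^j/r$ and
\begin{equation}
W^{(1)}_i(y,\rho)=\int_{1\le s\le\rho}F_i(y-\dd s)\,B_2(s),\qquad
W^{(2)}_i(y,\rho)=\int_1^\rho F_i\big([y-r,y+r]\big)\,B_2(r)\,\frac{\dd r}{r}.
\end{equation}
The first looks at one side of $y$ and the second at both sides. For $n=1,2$ we say that state $i$ satisfies (C$n$) if
\begin{equation}
\lim_{\epsilon\to0}\ \limsup_{y\to\infty}\ \frac{W^{(n)}_i(y,\epsilon y)}{B_1(y)}=0 .
\end{equation}
Since $W^{(1)}_i(y,\rho)\le CW^{(2)}_i(y,2\rho)$, (C2) implies (C1). The condition that we need is
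\begin{quote}
{\bf (C)} Every state $i$ satisfies (C1). It also satisfies (C2) if some interior level differs from $\cO_i$.
\end{quote}
With two levels, (C) asks only for (C1). With three, it asks for (C2) at the two outer levels and (C1) at the middle one. With four or more, it asks for (C2) in all states.

\medskip\noindent
{\bf Theorem 1.} {\em Let $h>0$, and assume that no $F_i$ is concentrated on a shifted lattice. The following are equivalent.

(a) $f_{t,h}(x)\to f_\alpha(x)$ for every $x$ which is not a level.

(b) This convergence is uniform on compact sets that contain no level.

(c) Condition (C) holds.

\noindent
If $A(\tau)=\tau^\alpha$ for $\tau\ge1$, they are also equivalent to:

(d) For every function $\omega_t\to\infty$,}
\begin{equation}
\sup\left\{\left|\frac{f_{t,h}(x)}{f_\alpha(x)}-1\right|\ :\ \min_i\cO_i<x<\max_i\cO_i,\ \ \min_i|x-\cO_i|\ge\frac{\omega_t}{t}\right\}\to0 .
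\label{uniform}
\end{equation}

Some window around each level must be excluded in Eq. (\ref{uniform}), since $f_{t,h}\le t/h$ while $f_\alpha$ diverges there.

\medskip\noindent
{\bf Theorem 2.} {\em Assume that the $F_i$ have bounded PDFs $\psi_i$. Then the law of $\Ob$ converges to $f_\alpha$ in total variation. If moreover (C) holds and, for all $i$,
\begin{equation}
\psi_i(\tau)=o\big(A(\tau)/\tau\big),\qquad\tau\to\infty,
\label{P}
\end{equation}
then $f_{t,0}\to f_\alpha$ uniformly on compact sets that contain no level. Conversely, such convergence for every initial state implies (C), and it implies Eq. (\ref{P}) for each state from which one jump can change the level.}

\medskip
In particular, (C) and Eq. (\ref{P}) together are necessary and sufficient when the $\cO_i$ are distinct, or when all states share one waiting time PDF.

\section{Consequences and Examples}
\label{SecEx}

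\subsection{The range $\alpha>1/2$}

For $r\le y/2$, Eq. (\ref{tail}) gives $F_i([y-r,y+r])\le C/A(y)$. If $\alpha>1/2$, the integral of $B_2(r)/r$ is dominated by its upper limit, so for large $y$
\[
W^{(2)}_i(y,\epsilon y)\le C\epsilon^{2\alpha-1}B_1(y).
\]
Thus (C) always holds. The local law needs no smoothness of the waiting times, which may even be singular.

\subsection{Regular waiting times}

Suppose that $F_i([y,y+1])\le C/[yA(y)]$ for large $y$, as in \cite{Doney}. Then $W^{(2)}_i(y,\epsilon y)\le C\epsilon^{2\alpha}B_1(y)$ for large $y$, and (C) holds for all $\alpha$. A PDF which is eventually decreasing obeys $\psi_i(y)\le2\Psi_i(y/2)/y$. It therefore satisfies both this bound and Eq. (\ref{P}). This covers the PDF $\alpha\tau^{-1-\alpha}\one\{\tau>1\}$ that was simulated in \cite{RB}. For that model Eq. (\ref{uniform}) shows that the histogram follows each divergence of $f_\alpha$ down to the scale $1/t$.

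\subsection{Two levels versus three}

Why should the observable matter? If the walker is in state $k$ at time $t$, then $t(\Ob-\cO_k)=\sum_i(\cO_i-\cO_k)t_i$. A cluster of long waiting times produces a spike in the histogram, unless the short sojourns smear it out. When $\cO_k$ is an outer level they all shift the sum in one direction. When it is interior they shift it in both.

The difference is real for every $\alpha\le1/2$. Let $y_n=4^n$ and $\varepsilon_n=n^{-1/2}$, and give all states the PDF
\begin{equation}
\psi(\tau)\propto\tau^{-1-\alpha}\one\{\tau>1\}+\sum_{n\ge1}\varepsilon_ny_n^{\alpha-1}\chi_n(\tau-y_n).
\end{equation}
In each case below the $n$th bump has mass $o(y_n^{-\alpha})$, and $0\le\chi_n\le1$. Hence Eqs. (\ref{tail},\ref{P}) hold with $A(\tau)=\tau^\alpha$. The smooth part is harmless by the previous subsection. For $\epsilon\le1/4$ an interval $[y-\epsilon y,y]$ meets at most one bump, and then $y$ is comparable to $y_n$.

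{\em For $\alpha<1/2$} take $\chi_n(u)=u^{-2\alpha}\one\{1\le u\le y_n^{1/2}\}$. For every $s>0$,
\[
\int_0^su^{-2\alpha}(s-u)^{2\alpha-1}\dd u=\frac{\pi}{\sin2\pi\alpha}.
\]
So a bump adds at most $C\varepsilon_nB_1(y)$ to $W^{(1)}$, and (C1) holds. On the other hand $F([y_n-r,y_n+r])\ge c\varepsilon_ny_n^{\alpha-1}r^{1-2\alpha}$ for $2\le r\le y_n^{1/2}$. Therefore, for every $\epsilon>0$,
\begin{equation}
W^{(2)}(y_n,\epsilon y_n)/B_1(y_n)\ge c\,\varepsilon_n\ln y_n\to\infty .
\label{fail}
\end{equation}

{\em For $\alpha=1/2$} take $\chi_n(u)=\one\{0\le u\le1\}$. Now $B_2=1$, and (C1) follows from Eq. (\ref{tail}) alone. Eq. (\ref{fail}) holds again.

For these walks the occupation fraction of any proper non-empty set of states obeys the local law, while every observable with three or more levels violates it. When $\alpha<1/2$ the law can also fail with two levels. For $\chi_n(u)=\one\{0\le u\le y_n^{1-2\alpha}\}$, the ratio $W^{(1)}/B_1$ at the right end of the $n$th bump is at least $c\varepsilon_ny_n^{2\alpha(1-2\alpha)}$, which diverges.

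\section{From Continuous Time Random Walk to the Local Law}
\label{SecProof}

We treat $h>0$ and $h=0$ together, under the standing assumptions of Theorems 1 and 2 respectively. Throughout, $a=A(t)$, $b_n=A^{-1}(n)$, and $K$ is a compact set that contains no level. Positive constants $C,c$ may change from line to line. They do not depend on the small parameters $\delta,\epsilon$ unless a subscript says so. We write $o_\delta(1)$ for a quantity whose upper limit, as $t\to\infty$, tends to zero with $\delta$.

\subsection{Tools}

We use standard properties of regular variation \cite{BGT}. In particular, Karamata's theorem gives for $r\ge1$
\begin{equation}
\int\min(1,\tau/r)F_i(\dd\tau)\le\frac{C}{A(r)},\qquad
\sum_{n>A(r)}\frac1{b_n}\le CB_1(r),\qquad
\sum_{n\le A(r)}\frac{n^{j-1}}{b_n}\le CB_j(r)\quad(j>1/\alpha).
\label{Kar}
\end{equation}

Let $R_i(n)$ be a sum of $n$ independent sojourns in state $i$. For fixed $d\ne0$ the local limit theorem states that
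\begin{equation}
\sup_z\Big|\,b_n\big\langle\delta_h(dR_i(n)-z)\big\rangle-|d|^{-1}\ell_{c_i}\big(z/(db_n)\big)\Big|\to0 .
\label{LLT}
\end{equation}
It holds for $h>0$ when $F_i$ is non-lattice \cite{Stone,BGT}, and also for $h=0$ when $F_i$ has a bounded PDF \cite{IL}. It follows that $\langle\delta_h(dR_i(n)-z)\rangle\le C/b_n$ for all $n\ge1$. The function $\ell_\lambda$ is bounded and uniformly continuous, vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and decays as $u^{-1-\alpha}$.

If the times $\tau_1,\dots,\tau_n$ add up to at least $r$, then
\begin{equation}
1\le\sum_{q=1}^n\min(1,\tau_q/r).
\label{mark}
\end{equation}
We may insert this inequality in an average and integrate over $\tau_q$ last. We call this {\em marking} a sojourn. By Eq. (\ref{Kar}), it produces a factor $Cn/A(r)$ and leaves $n-1$ sojourns for other use.

\subsection{Decomposition according to the last sojourn}

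Fix a state $k$ and an integer $l\ge0$. Let $\nu_i$ be the number of visits to $i$ before the $(l+1)$th visit to $k$, so that $\nu_k=l$. Let $R_i$ be the total length of these $\nu_i$ sojourns. Given the sequence of states, the $R_i$ are independent. Define
\[
d_i=\cO_i-\cO_k,\quad Z=\sum_id_iR_i,\quad S=\sum_{i\ne k}R_i,\quad \bar t=S+R_k,\quad z=t(x-\cO_k).
\]
If the $(l+1)$th visit to $k$ is in progress at time $t$, then $t_i=R_i$ for $i\ne k$, $t_k=t-S$, and $t\Ob=t\cO_k+Z$. Hence
\begin{equation}
f_{t,h}(x)=t\sum_k\sum_{l\ge0}G_{kl},\qquad
G_{kl}=\big\langle\Psi_k(t-\bar t)\one\{\bar t\le t\}\delta_h(Z-z)\big\rangle
=\big\langle Q_l(t-S)\,\delta_h(Z-z)\big\rangle ,
\label{dec}
\end{equation}
where $Q_l(s)=\mbox{Prob}\{R_k(l)\le s<R_k(l+1)\}$. The last form holds because $R_k$ does not enter $Z$.

We claim that
\begin{equation}
Q_l(s)\le\frac{C}{\max\{l+1,A(s)\}},\qquad s\ge0 .
\label{Q}
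\end{equation}
The case $l=0$ is Eq. (\ref{tail}). For $l\ge1$, $Q_l(s)$ is the average of $\Psi_k(u)\one\{u\ge0\}$ with $u=s-R_k(l)$. The range $u\ge b_l$ gives at most $\Psi_k(b_l)\le C/l$. Dividing the range $u<b_l$ into unit intervals gives at most $Cb_l^{-1}\sum_{0\le n\le b_l}\Psi_k(n)\le C/l$. Next, for $s\ge2$, marking a sojourn when $R_k(l)>s/2$ gives
\[
Q_l(s)\le\Psi_k(s/2)+l\int\min(1,2\tau/s)\,Q_{l-1}(s-\tau)F_k(\dd\tau)\le C/A(s),
\]
which proves Eq. (\ref{Q}).

Apart from an initial delay, the vector $(\nu_i)$ is a sum of $l$ independent excursions from $k$. These have means $v_i/v_k$, and both they and the delay have exponential tails. Thus $\langle\nu_i^2\rangle\le C(l+1)^2$, and
\begin{equation}
\mbox{Prob}\big\{\max_i|\nu_i-lv_i/v_k|>\epsilon l\big\}\le Ce^{-c\epsilon^2l},\qquad0<\epsilon\le1 .
\label{LD}
\end{equation}
We call the counts {\em typical} if $2+lv_i/(2v_k)\le\nu_i\le2lv_i/v_k$ for all $i$. This fails with probability at most $Ce^{-cl}$. For typical counts, and uniformly in $t$ and $z$, Eqs. (\ref{LLT},\ref{Q}) give
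\begin{equation}
\big\langle\Psi_k(t-\bar t)\one\{\bar t\le t\}\delta_h(Z-z)\,\big|\,(\nu_i)\big\rangle\le\frac{C}{l\,b_l}.
\label{rough}
\end{equation}
The same bound holds after one or two sojourns are removed.

Let $I=\{i:d_i\ne0\}$ and $m(l)=\sum_{i\in I}\nu_i$. This is a non-decreasing random walk in $l$, whose steps are positive with positive probability. So its mean number of visits to any integer is bounded. The atypical counts contribute a convergent series, and therefore
\begin{equation}
\sum_{l\ge0}\Big\langle\Big(1+\frac{\nu_j}{l+1}\Big)\one\{m(l)=\mu\}\Big\rangle\le C\qquad\mbox{for all $j$ and $\mu$.}
\label{chain}
\end{equation}

Finally we note a geometric fact. Let $(\rho_i)$ be a probability vector such that $\sum_i\cO_i\rho_i$ is at distance at least $\kappa>0$ from all levels. Then
\begin{equation}
\rho_i\ge\eta\ \mbox{ and }\ \rho_j\ge\eta\quad\mbox{for some $i,j$ with $\cO_i\ne\cO_j$,}
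\label{geo}
\end{equation}
where $\eta>0$ depends only on $\kappa$ and the $\cO_i$. Indeed, choose $j$ with $\rho_j\ge1/L$ and use $\sum_i|\cO_i-\cO_j|\rho_i\ge\kappa$.

\subsection{Paths with many jumps}
\label{subMany}

For $0<\delta<1$ split Eq. (\ref{dec}) as $f_{t,h}=f^{\rm few}+f^{\rm many}$, where $f^{\rm few}$ contains the terms with $l<\delta v_ka$. We show, without assuming (C), that
\begin{equation}
\limsup_{t\to\infty}\ \sup_{x\in K}\big|f^{\rm many}(x)-f_\alpha(x)\big|\le C\delta .
\label{many}
\end{equation}
By Eq. (\ref{rough}) and the bound on atypical counts, the terms with $l>v_ka/\delta$ contribute at most $C\delta^{1/\alpha}+o(1)$. For the remaining terms put $l=\lambda v_ka$ with $\delta\le\lambda\le1/\delta$. All limits below are uniform in $\lambda$.

First, uniformly for $\sigma\le1$,
\begin{equation}
aQ_l(\sigma t)\to\frac{c_k}{\Gamma(1-\alpha)}\int_0^\infty u^{-\alpha}\ell_{\lambda v_kc_k}(\sigma-u)\,\dd u
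=\frac{\sigma\,\ell_{\lambda v_kc_k}(\sigma)}{\alpha\lambda v_k}.
\label{Qlim}
\end{equation}
To see this, divide the range of $\sigma t-R_k(l)$ into intervals $[n,n+1)$ with $0\le n\le t$. By Eq. (\ref{LLT}) each has probability $t^{-1}[\ell_{\lambda v_kc_k}(\sigma-n/t)+o(1)]$, and on it $\Psi_k$ lies between $\Psi_k(n+1)$ and $\Psi_k(n)$. The terms $n\le\epsilon t$ contribute at most $C_\delta\epsilon^{1-\alpha}$, and the others form a Riemann sum. The equality in Eq. (\ref{Qlim}) is checked by a Laplace transform.

By Eq. (\ref{LD}) we may assume $\nu_i=\lambda v_ia[1+O(a^{-1/4})]$, since the complementary event has probability $o(1/(at))$. Choose $i_0\in I$ and condition on the $R_j$ with $j\ne k,i_0$. The factor $\delta_h$ fixes $R_{i_0}$ to within $O(1)$. Eq. (\ref{LLT}) for $R_{i_0}$, together with Eq. (\ref{Qlim}), then expresses $atG_{kl}$, up to $o(1)$, as the average of a function of the remaining $R_j/t$. These functions are uniformly bounded and equicontinuous in $\lambda$, $x$ and their arguments. The variables $R_j/t$ converge in law to independent $\xi_j$ with PDFs $\ell_{\lambda v_jc_j}$. Hence, uniformly in $x\in K$,
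\begin{equation}
atG_{kl}\to\frac1{\alpha\lambda v_k}\Big\langle\xi_k\,\delta_0\Big(\sum_i\xi_i-1\Big)\delta_0\Big(\sum_i\cO_i\xi_i-x\Big)\Big\rangle .
\end{equation}

Let $\phi_\lambda$ be the joint PDF of $\sum_i\xi_i$ and $\sum_i\cO_i\xi_i$. It is bounded and continuous, because there are two distinct levels. We sum over $l$, which gives a Riemann integral, and over $k$, using $\sum_k\xi_k=1$. The limit is
\begin{equation}
\int_\delta^{1/\delta}\frac{\dd\lambda}{\alpha\lambda}\,\phi_\lambda(1,x)=\int_{\delta^{1/\alpha}}^{\delta^{-1/\alpha}}s\,\phi_1(s,sx)\,\dd s ,
\end{equation}
where we substituted $s=\lambda^{-1/\alpha}$. Extended over $0<s<\infty$, the last integral is the PDF of $\sum_i\cO_i\xi_i/\sum_i\xi_i$. The omitted small $s$ contribute at most $C\delta^{2/\alpha}$. For large $s$ and $x\in K$, Eq. (\ref{geo}) shows that two of the $\xi_i$, on different levels, are at least $\eta s$. Thus $\phi_1(s,sx)\le Cs^{-2-2\alpha}$, and the omitted large $s$ contribute at most $C\delta^2$. The full integral is therefore continuous away from the levels and equals $f_\alpha(x)$. This proves Eq. (\ref{many}).

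For $h=0$ it follows that $\liminf_t\int_K\min(f_{t,0},f_\alpha)\ge\int_Kf_\alpha$. The right hand side can be made arbitrarily close to one, which proves the total variation statement in Theorem 2.

\subsection{Sums with few terms}

In this subsection we assume (C), and for $h=0$ also Eq. (\ref{P}). Fix $k$. For deterministic counts $(m_i)_{i\in I}$ put $T=\sum_{i\in I}R_i(m_i)$ and $Z=\sum_{i\in I}d_iR_i(m_i)$, and define
\begin{equation}
H^r_m(z)=\max_{\sum_im_i=m}\big\langle\one\{T\ge r\}\,\delta_h(Z-z)\big\rangle,\qquad H_m=H_m^0 .
\end{equation}
Note that $H^r_0=0$ for $r>0$. Since some $m_i\ge m/L$, we have $H_m\le C/b_m$ for $m\ge1$.

\medskip\noindent
{\bf Lemma.} {\em For every integer $j\ge1$ and all $r\ge1$,
\begin{equation}
\sup_z\sum_{1\le m\le A(r)}m^{j-1}H^r_m(z)\le CB_j(r).
\label{Ej}
\end{equation}
Moreover,}
\begin{equation}
\lim_{\delta\to0}\ \limsup_{r\to\infty}\ \frac1{B_1(r)}\sup_z\sum_{m\le\delta A(r)}H^r_m(z)=0 .
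\label{small}
\end{equation}

{\em Step 1: the clustering integral.} If $\cO_k$ is interior, every $i\in I$ satisfies (C2), and we put $W_i=W_i^{(2)}$. Otherwise all $d_i$ with $i\in I$ have the same sign, and we put $W_i=W^{(1)}_i$. Let $s_0=1+h/\min_{i\in I}|d_i|$ and
\[
\Omega_i(y,\rho)=W_i(y,2\rho)+F_i\big([y-s_0,y+s_0]\big)+\one\{h=0\}\,\psi_i(y).
\]
The second term is at most $CW^{(1)}_i(y+s_0+1,2s_0+1)$, which is $o(B_1(y))$. For fixed $\epsilon_0>0$, the part of $W_i$ coming from distances between $\epsilon_0y$ and $y/2$ is $O(B_2(y)/A(y))=O(B_1(y))$. Therefore
\begin{equation}
\Omega_i(y,\rho)\le CB_1(y)\quad(1\le\rho\le y/4),\qquad
\lim_{\epsilon\to0}\limsup_{y\to\infty}\frac{\Omega_i(y,\epsilon y)}{B_1(y)}=0 .
\label{Om}
\end{equation}

{\em Step 2: a recursion.} Fix an integer $J>1/\alpha$ and put $\gamma=1/(2J)$. We show that
\begin{equation}
H^r_m(z)\le\frac{C}{b_m}\Big(\frac m{A(r)}\Big)^J+m\sum_{i\in I}\int_{\tau>\gamma r}F_i(\dd\tau)\,H_{m-1}(z-d_i\tau).
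\label{rec}
\end{equation}
The second term covers the case in which some sojourn exceeds $\gamma r$. If none does and $T\ge r$, then $m\ge2J$. Divide the sojourns into two groups, each of size at least $m/3$. One of the groups has total length at least $J\gamma r$. For a sum of independent variables in $[0,\gamma r]$, with mean $\mu$, Chernoff's bound for this event is $[e\mu/(J\gamma r)]^J$. For the truncated sojourns $\mu\le Cmr/A(r)$, by Eq. (\ref{Kar}). The other group supplies the factor $C/b_m$, and Eq. (\ref{rec}) follows.

{\em Step 3: two consequences of Eq. (\ref{Ej}).} Suppose that Eq. (\ref{Ej}) holds with $j+1$ in place of $j$, where $j\ge0$. For each fixed $\theta>0$ we then have
\begin{equation}
\sum_{1\le m\le A(s)}m^jH_m(u)\le C_\theta B_{j+1}(s),\qquad |u|\ge\theta s,\quad s\ge1 .
\label{far}
\end{equation}
This is trivial for bounded $s$. For large $s$, the factor $\delta_h(Z-u)$ forces $T\ge\theta's$ for some $0<\theta'\le1$. We apply Eq. (\ref{Ej}) at $r=\theta's$, and bound the terms with $m>A(\theta's)$ by $H_m\le C/b_m$.

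If $j\ge1$, we also have, for $\rho\ge1$, $y\ge4\rho$ and $M\le C_0A(\rho)$,
\begin{equation}
\int_{|\tau-y|\le\rho}F_i(\dd\tau)\sum_{m=1}^Mm^jH_{m-1}\big(d_i(y-\tau)\big)\le CA(\rho)^{j-1}\,\Omega_i(y,\rho),
\label{near}
\end{equation}
where $C$ depends on $C_0$. The term containing $H_0$ is bounded by the last two terms of $\Omega_i$. For the others put $u=d_i(y-\tau)$ and $s=\max(1,|y-\tau|)$, and consider $\sum_{1\le m\le M}m^jH_m(u)$. By Eq. (\ref{far}), or trivially if $s=1$, the terms with $m\le A(s)$ give at most $CA(\rho)^{j-1}B_2(s)$. The rest give at most $CA(\rho)^{j-1}\sum_{A(s)<m\le M}mH_m(u)$. We distinguish two cases.

If $\cO_k$ is interior, we use $H_m\le C/b_m$ and sum over the blocks $A(2^qs)<m\le A(2^{q+1}s)$. The whole sum is then at most $CA(\rho)^{j-1}\int_s^{2\rho}B_2(r)\,\dd r/r$. Integration against $F_i(\dd\tau)$ produces $W^{(2)}_i(y,2\rho)$.

If $\cO_k$ is not interior, $Z$ has a fixed sign, so $H_m(u)=0$ for $\tau>y+s_0$. Also $\delta_h(Z-u)$ forces $T\le Cs$. Divide the sojourns into two groups again. All those in the first group are at most $Cs$ with probability at most $e^{-cm/A(s)}$, and the second group supplies $C/b_m$. Hence $H_m(u)\le Ce^{-cm/A(s)}/b_m$ and $\sum_{m>A(s)}mH_m(u)\le CB_2(s)$. Integration against $F_i(\dd\tau)$ produces $W_i^{(1)}(y,\rho)$ and the second term of $\Omega_i$. This proves Eq. (\ref{near}).

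{\em Step 4: downward induction.} For $j>1/\alpha$, Eq. (\ref{Ej}) follows from $H_m\le C/b_m$ and Eq. (\ref{Kar}). Assume it for $j+1$, where $j\ge1$. We may take $r$ large. Multiply Eq. (\ref{rec}) by $m^{j-1}$ and sum over $m\le A(r)$. The first term gives at most $CB_j(r)$.

In the second term put $y=z/d_i$ and $\rho=\gamma r/8$. By Eq. (\ref{far}), the range $|\tau-y|>\rho$ gives at most $C\Psi_i(\gamma r)B_{j+1}(r)\le CB_j(r)$. The range $|\tau-y|\le\rho$ is empty unless $y\ge7\rho$. In that case Eqs. (\ref{Om},\ref{near}) bound it by $CA(r)^{j-1}B_1(y)\le CB_j(r)$, because $B_1$ has negative index $\alpha-1$. This proves Eq. (\ref{Ej}) for all $j\ge1$.

{\em Step 5: smallness.} Take $\epsilon\le\gamma/8$, $\rho=\epsilon r$ and $\delta<\epsilon^\alpha/2$, so that $\delta A(r)\le A(\rho)$ for large $r$. Sum Eq. (\ref{rec}) over $m\le\delta A(r)$. The first term gives at most $C\delta B_1(r)$ for large $r$.

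For $|\tau-y|>\rho$ we bound the factor $m$ by $\delta A(r)$ and use Eq. (\ref{far}) with $j=0$. The result is at most $C_\epsilon\delta B_1(r)$. For $|\tau-y|\le\rho$ we have $y\ge\gamma r/2$, and Eq. (\ref{near}) with $j=1$ gives at most $C\Omega_i(y,2\epsilon y/\gamma)$. We let $r\to\infty$, then $\delta\to0$, and finally $\epsilon\to0$. Eq. (\ref{Om}) now yields Eq. (\ref{small}), and the Lemma is proved.

\subsection{Sufficiency of the conditions}

Let ${\cal A}(s,s')$ be the event that there are two different states $i,j$ with $i\in I$, $t_i\ge s$ and $t_j\ge s'$. For $s,s'\ge1$ and any $M$,
\begin{equation}
\sum_{l\ge0}\big\langle Q_l(t-S)\,\one_{{\cal A}(s,s')}\one\{m(l)\le M\}\,\delta_h(Z-z)\big\rangle
\le\frac{C}{A(s')}\,\sup_u\sum_{m\le M}H^s_m(u).
\label{two}
\end{equation}
To prove this, fix $i,j$ and condition on the sequence of states. If $j=k$, then $Q_l(t-S)\le C/A(s')$ by Eq. (\ref{Q}), and the remaining average is at most $H^s_{m(l)}(z)$. If $j\ne k$, we use $Q_l\le C/(l+1)$ and mark a sojourn in state $j$. Removing it does not change $R_i\ge s$. The conditional average is therefore at most
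\[
\frac{C\nu_j}{l+1}\int F_j(\dd\tau)\min(1,\tau/s')\,H^s_{m(l)-\one\{j\in I\}}(z-d_j\tau).
\]
In both cases we sum over $l$ using Eq. (\ref{chain}). With Eq. (\ref{Kar}) this gives Eq. (\ref{two}).

Now let $x\in K$ and let $t$ be large. Apply Eq. (\ref{geo}) to the fractions $t_i/t$. At least one of the two states it provides belongs to $I$, so ${\cal A}(\eta t,\eta t)$ occurs. For $l<\delta v_ka$ we have $m(l)\le3\delta a$, except on an event of probability $O(e^{-c\delta a})$ whose contribution is negligible. Eqs. (\ref{small},\ref{two}) give
\[
\sup_Kf^{\rm few}\le t\,\frac Ca\,o_\delta(1)\,B_1(t)=o_\delta(1).
\]
Together with Eq. (\ref{many}), this proves (c)$\Rightarrow$(b) in Theorem 1 and the uniform convergence in Theorem 2. The implication (b)$\Rightarrow$(a) is trivial.

\subsection{Necessity of the conditions}

Fix $i,k$ with $d_i\ne0$. Choose $0<\sigma<1/2$ such that $x_0=\cO_k+\sigma d_i$ is not a level, and put $y=\sigma t$, so that $z=d_iy$. If the local law holds, Eq. (\ref{many}) implies
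\begin{equation}
\limsup_{t\to\infty}f^{\rm few}(x_0)\le C\delta .
\label{nec}
\end{equation}
For $h=0$ we read $f^{\rm few}(x_0)$ as the essential supremum near $x_0$. The lower bound in Eq. (\ref{low}) below is then continuous in $y$, so it may be used at $x_0$ itself.

In the first form of $G_{kl}$ in Eq. (\ref{dec}), keep only the paths in which one sojourn in state $i$ has length $y-s$ with $|s|\le y/2$, while all other completed sojourns total at most $y/4$. The $\nu_i$ choices of the long sojourn are disjoint events, and on them $\bar t\le t$. With primes denoting sums over the other sojourns,
\begin{equation}
G_{kl}\ge\Psi_k(t)\Big\langle\nu_i\int_{|s|\le y/2}F_i(y-\dd s)\,\one\{\bar t'\le y/4\}\,\delta_h(Z'-d_is)\Big\rangle .
\end{equation}
Let $\Delta_l=[-2b_l,2b_l]$ if $\cO_k$ is interior, and $\Delta_l=[b_l,2b_l]$ otherwise. There are constants $l_0,C_1$ such that, for $l\ge l_0$, typical counts and $s\in\Delta_l$,
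\begin{equation}
\big\langle\one\{\bar t'\le C_1b_l\}\,\delta_h(Z'-d_is)\,\big|\,(\nu_j)\big\rangle\ge c/b_l .
\label{lowLLT}
\end{equation}
For $\Delta_l=[b_l,2b_l]$, require all $R'_j$ with $j\ne i$ to be less than a small fixed multiple of $b_l$. In the interior case choose $j_0$ with $d_{j_0}d_i<0$, require $3b_l\le|d_{j_0}/d_i|R'_{j_0}\le4b_l$, and treat the other states as before. These events have probabilities bounded away from zero, since the limiting L\'evy PDFs are positive. On them the required value of $R'_i$ lies in $[b_l/2,7b_l]$, and Eq. (\ref{LLT}) gives Eq. (\ref{lowLLT}).

For small $\delta$ and $l<\delta v_ka$ we have $\max(C_1,1)\,b_l\le y/4$. Hence
\begin{equation}
f^{\rm few}(x_0)\ge\frac{c}{B_1(y)}\sum_{l_0\le l<\delta v_ka}\frac l{b_l}\,F_i(y-\Delta_l).
\label{low}
\end{equation}
Take a large constant $s_1$, and take $\epsilon$ so small that $A(2\epsilon y)<\delta v_ka$ for large $y$. Each $s\in[s_1,\epsilon y]$ belongs to $\Delta_l$ for all $l$ between $A(s/2)$ and $A(s)$, and for these $\sum_ll/b_l\ge cB_2(s)$. So the sum in Eq. (\ref{low}) dominates, up to a constant, the part of $W_i^{(1)}(y,\epsilon y)$ with $s\ge s_1$. The part with $s<s_1$ is bounded by the same estimate at $y+s_1$. Eq. (\ref{nec}) now gives (C1).

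If $\cO_k$ is interior, the terms with $A(r)\le l<A(2r)$ give at least $cB_2(r)F_i([y-2r,y+2r])$. Summing over dyadic $r\ge s_1$ dominates $W^{(2)}_i(y,\epsilon y)$, since the range below $s_1$ is bounded by a constant times the first block. This gives (C2). As $i$ and $k$ were arbitrary, (C) is necessary.

Finally let $h=0$ and $w_{ki}>0$, and start the walk in $i$. The term $l=0$ contains $w_{ki}\psi_i(y)\Psi_k(t-y)/|d_i|$. Thus $f^{\rm few}\ge c\psi_i(y)/B_1(y)$ almost everywhere, and Eq. (\ref{nec}) gives Eq. (\ref{P}). This completes the proof of Theorem 2, and of the equivalence of (a), (b) and (c).

\subsection{Approaching the divergences}

Clearly (d) implies (a). For the converse let $h>0$ and $A(\tau)=\tau^\alpha$, and assume (C). By (b) and compactness, it suffices to treat sequences along which $x$ tends to a level from one side, within the support. Subtracting a constant, we take this level to be zero. Then $r=t|x|\to\infty$ and $r/t\to0$. Put $E=B_1(r)/a$, so that $tE=|x|^{\alpha-1}$. We show that
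\begin{equation}
\sum_{k,l}G_{kl}=[\kappa_\pm+o(1)]\,E,
\label{peak}
\end{equation}
where the constant $\kappa_\pm$ depends on the sign of $x$ but not on the sequence.

If $S\le t/2$ then $Q_l(t-S)\le C/a$, and otherwise we can mark a sojourn. So, given the counts, the average of $Q_l(t-S)$ is at most $C(1+\sum_j\nu_j)/a$. Also $\delta_h\le1/h$. By Eq. (\ref{LD}) we may therefore discard, at a cost $o(E)$, the atypical counts for $l\ge\delta v_kA(r)$, and the event $m(l)>3\delta A(r)$ for smaller $l$.

{\em The terms $l<\delta v_kA(r)$.} We have $|\sum_i\cO_it_i|=r+O(1)$. If $t_j\ge ct$ for some state $j$, it follows that $|\sum_{i\ne j}\cO_it_i|\ge r/2$, whether or not $\cO_j$ vanishes. So another state $i$ has $\cO_i\ne0$ and $t_i\ge cr$.

If $\cO_k=0$, we apply this to the most occupied state and find that ${\cal A}(cr,ct)$ occurs. Eqs. (\ref{small},\ref{two}) bound the contribution by $o_\delta(1)E$.

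If $\cO_k\ne0$, then $|Z|\ge ct$, so some state in $I$ has occupation time at least $ct$. Hence ${\cal A}(ct,cr)$ occurs, and the contribution is at most
\[
\frac{C}{A(r)}\sup_u\sum_{m\le3\delta A(r)}H^{ct}_m(u).
\]
For $\alpha\le1/2$, Eq. (\ref{small}) and $A(r)=o(a)$ show that this is $o(B_1(t)/A(r))$. This is $o(E)$, because $B_1(t)/A(r)=E\,(t/r)^{2\alpha-1}$. For $\alpha>1/2$, marking gives $H^{ct}_m\le Cm/(ab_m)$, and the contribution is at most $C\delta^{2-1/\alpha}E$.

{\em The terms $l\ge\delta v_kA(r)$.} We condition on typical counts, fix a small $\epsilon$, and put $\theta_l=\min(1,l/a)$. Eq. (\ref{Kar}) and $r=o(t)$ give, over this range of $l$,
\begin{equation}
\sum_l\frac1{b_l}\le C_\delta B_1(r),\qquad\sum_l\frac{\theta_l}{b_l}=o\big(B_1(r)\big).
\label{sums}
\end{equation}
Marking a sojourn gives
\begin{equation}
\big\langle\one\{\bar t>\epsilon t\}\,\delta_h(Z-z)\big\rangle\le C_\epsilon\theta_l/b_l .
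\label{N1}
\end{equation}
The paths with $\epsilon t<\bar t\le(1-\epsilon)t$ have $\Psi_k(t-\bar t)\le C_\epsilon/a$, so they contribute $o(E)$.

Next consider $(1-\epsilon)t<\bar t\le t$. Suppose that some completed sojourn lies in $[(1-2\epsilon)t,t]$. There are at most $Cl$ choices for it, each with probability at most $C\epsilon/a$ for large $t$. Applying Eq. (\ref{rough}) to the other sojourns gives $C\epsilon/(ab_l)$. If there is no such sojourn, then removing any one sojourn leaves a total above $\epsilon t$. We can then use Eq. (\ref{mark}) twice, and obtain $C_\epsilon(l/a)^2/(lb_l)$. For $l>a$ we use Eq. (\ref{rough}) directly instead. In either case the bound is $C_\epsilon\theta_l/(ab_l)$. By Eq. (\ref{sums}), these paths contribute at most $[C_\delta\epsilon+o(1)]E$.

There remain the paths with $\bar t\le\epsilon t$. They do not contribute if $\cO_k\ne0$, since then $|z|\ge ct$ while $|Z|\le C\epsilon t$. If $\cO_k=0$, we have $\Psi_k(t-\bar t)=[1+O(\epsilon)]\Psi_k(t)$. By Eqs. (\ref{sums},\ref{N1}) we may drop the restriction on $\bar t$. We apply Eq. (\ref{LLT}) as in Sec. \ref{subMany}, now on the scale $r$, and control large $l$ by Eq. (\ref{Kar}). This gives
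\[
\sum_{l\ge\delta v_kA(r)}\big\langle\delta_h(Z-z)\big\rangle=B_1(r)\Big[v_k\int_\delta^\infty\zeta_\lambda(\pm1)\,\dd\lambda+o(1)\Big],
\]
where $\zeta_\lambda$ is the stable PDF of $\sum_i\cO_i\xi_i$. Since $\zeta_\lambda(\pm1)\le C\lambda$, the integral converges at zero. Letting $\epsilon\to0$ and then $\delta\to0$ proves Eq. (\ref{peak}), with
\[
\kappa_\pm=\frac{\sum_{k:\,\cO_k=0}v_kc_k}{\Gamma(1-\alpha)}\int_0^\infty\zeta_\lambda(\pm1)\,\dd\lambda .
\]

Thus $f_{t,h}(x)=[\kappa_\pm+o(1)]|x|^{\alpha-1}$. By Eq. (\ref{RB2}), $f_\alpha(x)\sim\kappa'_\pm|x|^{\alpha-1}$ with $\kappa'_\pm>0$ on a side that lies in the support. By (a), there is a sequence along which $x\to0$ so slowly that $t|x|\to\infty$ and $f_{t,h}(x)/f_\alpha(x)\to1$. Hence $\kappa_\pm=\kappa'_\pm$, and the ratio tends to one along every sequence considered. This proves (d) and completes the proof of Theorem 1.

\section{Discussion}

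We have determined when the Rebenshtok--Barkai formula describes a time average at the resolution $1/t$. Convergence in distribution depends only on the tails of the waiting times. The local law does too when $\alpha>1/2$. When $\alpha\le1/2$ it also depends on how the long waiting times cluster, and on whether the observable has an interior level. The violations all come from paths with few jumps. Their total probability is small, so convergence in distribution does not detect them, but they can dominate individual bins. When condition (C) holds and the tails are asymptotic to pure power laws, the formula has vanishing relative error up to the scale $1/t$ around its divergences.

Our results concern a fixed finite number of states, all with tails of the same order. We have not treated lattice waiting times or states with lighter tails, and we give no rate of convergence. For a continuum of levels, or for the joint law of several observables, the corresponding criteria remain to be found.

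\end{document}
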